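# Multi-quasihole norms and an exact plasma for the Calogero model

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every coupling $l>0$, the norms of all symmetric polynomial states of the harmonic Calogero model are expressed as averages over a random Hessenberg matrix with independent entries. At $l=1/2$ and $l=2$ its eigenvalues are distributed as those of complex symmetric and self-dual Gaussian matrices. The norm of any fixed number of quasiholes at arbitrary positions inside the droplet is evaluated in the thermodynamic limit, and their charge $1/l$ and exchange phase $\pi/l$ are derived.

Particles on a line with inverse-square interactions [1] provide a solvable setting for fractional statistics. For $N$ such particles in a harmonic well, Polychronakos [2] found the one-quasihole states and their norms. He left open the treatment of the thermodynamic limit in the operator formalism, and the realization of the duality $l\leftrightarrow1/l$.

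An orthogonal eigenbasis and its norms are now known in terms of Jack polynomials [3,4]. Localized holes, however, are superpositions of a number of these states that grows with $N$, and their norms have been evaluated only in special cases. For integer $l$ the system is equivalent to a quantum Hall matrix model [5,6], in which Tong and Turner [7] obtained Berry phases for one hole and for a special two-hole configuration. For $l=1/2$ and $2$ the same norms occur as moments of characteristic polynomials of complex symmetric and self-dual matrices. There one has finite-$N$ dualities, and large-$N$ results for coincident points or near the center of the spectrum [8–10]. Arbitrary separated points have been treated in the free case $l=1$, even for noninteger powers [11].

A related question is whether Calogero norms are integrals over a positive distribution of points in the plane, as in Laughlin's plasma. The matrix model gives one for integer $l$ [6]. Xiao, Chen and Ryu [12] recently identified the eigenvalue densities at $l=1/2$ and $2$ with Calogero scattering states, and suggested that an ensemble should exist at every coupling. The existence of such a measure for Dunkl operators in several variables is noted as unknown in [13].

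Here we construct this distribution for the symmetric states at all $l>0$, in eq. (6), and prove that it contains the two matrix ensembles. We then evaluate the large-$N$ norm of $m$ holes for all $m$ and $l$. The result is (24), which is uniform in the separations of the holes, and (29), which is fully explicit for separated holes of any integer charges. The braiding phases (30) follow with no assumption of screening.

We work with the hamiltonian
$$
H=\frac12\sum_{i=1}^N(p_i^2+x_i^2)+\sum_{i<j}\frac{l(l-1)}{(x_i-x_j)^2}\tag{1}
$$
and its normalized ground state $\psi_0\propto|\Delta(x)|^le^{-\sum x_i^2/2}$, where $\Delta$ is the Vandermonde determinant. The lowering operators $a_i$ of [14] commute with each other, annihilate the ground state, and obey
$$
[a_i,a_j^\dagger]=\delta_{ij}\Big(1+l\sum_{k\ne i}M_{ik}\Big)-(1-\delta_{ij})\,l\,M_{ij},\tag{2}
$$
where $M_{ij}$ exchanges two particles. We identify the state $f(a^\dagger)|0\rangle$ with the polynomial $f(z)$. Then $a_i^\dagger$ is multiplication by $z_i$, and $a_i$ is the Dunkl operator $T_i$:
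$$
T_i=\partial_i+l\sum_{j\neq i}\frac1{z_i-z_j}(1-M_{ij}),\qquad \langle f|g\rangle=\big(\bar f(T)g\big)(0).\tag{3}
$$
Here $\bar f$ has the conjugate coefficients. This product is positive definite on all polynomials [15], and the physical states are the symmetric ones. If $f$ is symmetric and homogeneous of degree $n$, then $f(T)$ acts on symmetric functions as the differential operator [16]
$$
L_f=\frac1{n!}\Big(\operatorname{ad}\frac L2\Big)^nf,\qquad L=\sum_i\partial_i^2+2l\sum_{i<j}\frac{\partial_i-\partial_j}{z_i-z_j}.\tag{4}
$$

Let $Z$ be the random matrix
$$
Z=\begin{pmatrix}g_{11}&g_{12}&\cdots&g_{1N}\\ \sqrt{\gamma_1}&g_{22}&\cdots&g_{2N}\\ &\ddots&\ddots&\vdots\\ 0&&\sqrt{\gamma_{N-1}}&g_{NN}\end{pmatrix}\tag{5}
$$
with independent entries. The $g_{ij}$ are standard complex Gaussians, and $\gamma_j>0$ has density proportional to $\gamma^{\,l(N-j)-1}e^{-\gamma}$. Write $z=(z_1,\dots,z_N)$ for its eigenvalues. Our first result is that, for all $l>0$ and all symmetric polynomials $f,g$,
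$$
\boxed{\ \langle f|g\rangle=\mathbb E\big[\,\overline{f(z)}\,g(z)\big].\ }\tag{6}
$$

To prove it, take a full complex matrix $X$ and a vector $\phi\in\mathbb C^N$ with the weight
$$
|D|^{2k}e^{-\operatorname{tr}X^\dagger X-\phi^\dagger\phi},\qquad D=\det(\phi,X\phi,\dots,X^{N-1}\phi),\qquad k=l-1.\tag{7}
$$
For integer $k\ge0$ this is the ground state density of the matrix model [5,6]. We reduce it by Householder transformations, as Dumitriu and Edelman did for hermitian matrices [17].

First let $k=0$. Rotate $\phi$ to $\sqrt{\gamma_0}\,e_1$, then rotate the last $N-1$ entries of the first column of $X$ to $\sqrt{\gamma_1}\,e_2$, and continue. Each rotation is independent of the entries not yet used, which therefore remain independent Gaussians. This gives the form (5), with $\gamma_j$ gamma distributed of shape $N-j$. In this basis the matrix defining $D$ is triangular, so
$$
|D|^2=\prod_{j=0}^{N-1}\gamma_j^{\,N-j}.\tag{8}
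$$
The factor $|D|^{2k}$ thus only changes the shapes to $l(N-j)$. Hence (7) is normalizable for every $l>0$, and $X$ has the same eigenvalue law as $Z$.

Next put $(\partial_X)_{ij}=\partial/\partial X_{ji}$, and regard symmetric functions of $z$ as functions of $X$. We need the radial part formula
$$
f(\partial_X)\,\big(D^k\varphi\big)=D^k\,L_f\varphi ,\tag{9}
$$
a form of the deformed Harish-Chandra homomorphism [18], which can be checked directly. Let $k\ge0$ be an integer and $\Box=\operatorname{tr}\partial_X^2$. By covariance it suffices to evaluate $\Box(D^k\varphi)$ at a diagonal $X$ with distinct eigenvalues.

Second order perturbation theory shows that $\Box\varphi$ is $L\varphi$ at coupling $1$. The gradient of $\varphi$ is diagonal, and $D=\pm\Delta(z)\prod_i\phi_i$ on diagonal matrices, so the cross term raises the coupling from $1$ to $1+k$. The remaining term contains $\Box D^k$. This polynomial is multiplied by $(\det S)^k$ under $(X,\phi)\to(SXS^{-1},S\phi)$. Any such polynomial is divisible by $D^k$, because $S^{-1}=(\phi,X\phi,\dots,X^{N-1}\phi)$ brings $X$ to companion form and $\phi$ to $e_1$. The degree of $\Box D^k$ is too low for this, so it vanishes.

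This proves (9) for $\Box$. The general case follows from (4), since $f(\partial_X)=(\operatorname{ad}\Box/2)^nf(X)/n!$. After division by $D^k$ both sides of (9) are polynomial in $k$, so it holds for all $k$ wherever $D\neq0$.

Let $\Omega\subset\mathbb C^N$ be the set of points with distinct coordinates. Take $\varphi$ to be a symmetric polynomial, or a smooth symmetric function with compact support in $\Omega$. Multiply (9) by $\bar D^k$ times the Gaussian and integrate by parts, which is legitimate for real $2k>n$. We obtain
$$
\mathbb E\,[L_f\varphi]=\mathbb E\,[f(\bar z)\,\varphi].\tag{10}
$$
By (8) both sides are analytic for $\operatorname{Re}l>0$, so (10) holds for all $l>0$. Now replace $f$ by $\bar f$ and put $\varphi=g$. The weight is invariant under multiplication of $X$ by a phase, so the average of the polynomial $L_{\bar f}\,g$ is its value at $0$. By (3), this proves (6).

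The Schur decomposition of $X$ gives the density of the plasma as
$$
\rho(z)\propto|\Delta(z)|^2e^{-|z|^2}\;\mathbb E_{Y,\phi}\,\big|D(\operatorname{diag}z+Y,\phi)\big|^{2l-2},\tag{11}
$$
where $|z|^2=\sum|z_i|^2$, and $\phi$ and the strictly upper triangular $Y$ are standard Gaussians. By Fatou's lemma $\rho$ is locally bounded away from zero on $\Omega$. Since $|z|^2\le\operatorname{tr}X^\dagger X$, we also have $\mathbb E\,e^{c|z|^2}<\infty$ for all $c<1$.

Equality of moments does not by itself identify $\rho$ with other ensembles. We therefore show that *it is the only symmetric, phase invariant probability density that has these exponential moments and obeys (10).* The idea of selecting a solution by its decay is taken from [12].

For any such density put $\sigma=|\Delta|^{-4l}\rho$. The operator $L$ is its own transpose for the weight $|\Delta|^{4l}$, so (4) and (10) give $f(T)\sigma=f(-\bar z)\sigma$ as distributions on $\Omega$, for all symmetric $f$. Here $M_{ij}$ permutes the complex coordinates, and the $T_i$ commute with symmetric functions of $\bar z$.

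Polynomials form a free module of rank $N!$ over the symmetric ones. The values of a basis at the $N!$ points $-w\bar z$, $w\in S_N$, form an invertible matrix on $\Omega$. There are thus unique distributions $\sigma_w$ such that $h(T)\sigma=\sum_wh(-w\bar z)\sigma_w$ for every polynomial $h$. In particular $\sigma=\sum_w\sigma_w$. Applying one more $T_i$ gives
$$
\partial_i\sigma_w=-(w\bar z)_i\,\sigma_w-l\sum_{j\ne i}\frac{\sigma_w-\sigma_{(ij)w}}{z_i-z_j}.\tag{12}
$$
This system is elliptic, so the $\sigma_w$ are smooth. They are also phase invariant, and so along the ray $\sqrt t\,z$ they obey
$$
\frac{d\sigma_w}{dt}=-(z\cdot w\bar z)\,\sigma_w-\frac lt\sum_{i<j}(\sigma_w-\sigma_{(ij)w}),\tag{13}
$$
where the dot product is bilinear.

For almost every $z$ the numbers $z\cdot w\bar z$ are distinct. Then (13) has a basis of solutions $t^{-lN(N-1)/2}e^{-t\,z\cdot w\bar z}(e_w+o(1))$, with $e_w$ the coordinate vectors [19]. For $w\neq1$ we have $\operatorname{Re}z\cdot w\bar z<|z|^2$. If such solutions were present, the leading part of $\sigma$ would be a nonzero trigonometric sum times a factor decaying exponentially more slowly than $e^{-t|z|^2}$. The exponential moments exclude this on almost every ray.

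The vectors $(\sigma_w)$ and $(\sigma'_w)$ belonging to (11) and to any other admissible density are therefore parallel almost everywhere, and by continuity everywhere. Their ratio $\sigma'/\sigma$ is real and smooth, and by (12) it is annihilated by all $\partial_i$. It is then constant on the connected set $\Omega$, which proves uniqueness.

Now take complex symmetric $N\times N$ matrices with weight $e^{-\operatorname{tr}X^\dagger X}$, or complex self-dual $2N\times2N$ matrices with weight $e^{-\operatorname{tr}X^\dagger X/2}$ and each double eigenvalue counted once. The radial part of their holomorphic laplacian is $L$ at $l=1/2$ and $l=2$ respectively, so Gaussian integration by parts gives (10), as in [12]. Phase invariance and the exponential moments hold as before. We conclude that *their eigenvalues have exactly the law of the eigenvalues of (5) at $l=1/2$ and $l=2$.* At $l=1$, (7) is the Ginibre ensemble.

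We turn to the quasiholes. The state with $m$ holes at the complex points $s_1,\dots,s_m$, and its norm, are
$$
|s\rangle=\prod_{\alpha=1}^m\prod_{i=1}^N(s_\alpha-a_i^\dagger)|0\rangle,\qquad K_N(s)=\langle s|s\rangle=\mathbb E\prod_\alpha|\det(s_\alpha-Z)|^2 .\tag{14}
$$
For $m=1$ this is, up to signs, the generating state of [2]. We write $\theta=1/l$ throughout. The first step is a finite-$N$ duality, obtained from standard Jack polynomial identities along the lines of [10,20].

Let $P^l_\lambda$ be the monic Jack polynomial with Macdonald's parameter $1/l$, and $\lambda'$ the conjugate partition. These polynomials are orthogonal for (3), with squared norms [4]
$$
\mathcal N_\lambda(N,l)=r_\lambda(l)\prod_{i=1}^N\big(l(N-i+1)\big)_{\lambda_i},\qquad r_\lambda(l)=\prod_{(i,j)\in\lambda}\frac{\lambda_i-j+1+l(\lambda'_j-i)}{\lambda_i-j+l(\lambda'_j-i+1)},\tag{15}
$$
where $(x)_n$ is the rising factorial. The dual Cauchy identity [21] reads
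$$
\prod_{\alpha,i}(s_\alpha-z_i)=\sum_{\lambda\subset(m^N)}(-1)^{|\lambda|}P^l_\lambda(z)P^\theta_\mu(s),\qquad\mu_\alpha=N-\lambda'_{m+1-\alpha}.\tag{16}
$$
Put $\nu=\lambda'$. Reading (15) by columns and using $r_\lambda(l)r_\nu(\theta)=1$, we have
$$
\mathcal N_\lambda(N,l)=\frac{l^{|\nu|}}{r_\nu(\theta)}\prod_\alpha\frac{(1+\theta(\alpha-1))_N}{(1+\theta(\alpha-1))_{N-\nu_\alpha}}.
$$
The squared norm of $P^\theta_\mu$ on the $m$-torus with weight $|\Delta|^{2\theta}$ is a constant times $\mathcal N_\mu(m,\theta)/\prod_\alpha(1+\theta(m-\alpha))_{\mu_\alpha}$ [21, VI.10]. It is the same for $\mu$ and $\nu$, since $P^\theta_\mu(s)=(s_1\cdots s_m)^NP^\theta_\nu(1/s)$. Using this equality to eliminate $r_\nu(\theta)$ gives
$$
\mathcal N_\lambda(N,l)\,\mathcal N_\mu(m,\theta)=l^{\,mN-|\mu|}\prod_\alpha\frac{(1+\theta(\alpha-1))_N\,(\theta\alpha)_{N-\mu_\alpha}}{(1+\theta(\alpha-1))_{N-\mu_\alpha}}.\tag{17}
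$$
With $u=s/\sqrt l$, the norm becomes
$$
K_N(s)=C_{N,m}\sum_\mu w_N(\mu)\frac{|P^\theta_\mu(u)|^2}{\mathcal N_\mu(m,\theta)},\qquad C_{N,m}=l^{mN}\prod_{j=1}^m\frac{\Gamma(N+j\theta)}{\Gamma(j\theta)}.\tag{18}
$$
The sum is over partitions with at most $m$ parts. The weight $w_N$ vanishes for $\mu_1>N$, and otherwise
$$
w_N(\mu)=\prod_\alpha\frac{G(N-\xi_\alpha)}{G(N+\theta(\alpha-1))},\qquad G(y)=\frac{\Gamma(y+\theta)}{\Gamma(y+1)},\qquad\xi_\alpha=\mu_\alpha-\theta(\alpha-1).\tag{19}
$$
For $m=1$ the coefficient of $|s|^{2(N-n)}$ is $\binom Nn\prod_{j=0}^{n-1}(1+lj)$, which is the result of [2].

Formula (18) refers to a second Calogero system, with $m$ particles and coupling $1/l$. Call its ladder operators $b_\alpha,b^\dagger_\alpha$. The joint eigenstate of the $b_\alpha$ with eigenvalues $y_\alpha$ is the Dunkl kernel $\mathcal E(\cdot,y)$. This is the entire reproducing kernel of (3), and it satisfies $\mathcal E(tx,y)=\mathcal E(ty,x)$ and $\mathcal E(wx,wy)=\mathcal E(x,y)$ [15]. Its symmetrization
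$$
J(x,y)=\frac1{m!}\sum_{w\in S_m}\mathcal E(wx,y)=\sum_\mu\frac{P^\theta_\mu(x)P^\theta_\mu(y)}{\mathcal N_\mu(m,\theta)}
$$
defines a coherent state $|u)=J(\cdot,u)$, with $f(b)|u)=f(u)|u)$ for symmetric $f$. Its component of degree $n$ has norm at most $|u|^n/\sqrt{n!}$, so any polynomial in $b,b^\dagger$ may act on it. Writing $\langle\cdot\rangle_u$ for normalized expectations in this state, we have
$$
K_N(s)=C_{N,m}\,J(u,\bar u)\,\langle w_N\rangle_u .
$$

We now fix $m$ and $l$ and let $N\to\infty$, with $s_\alpha=\sqrt{lN}\,\zeta_\alpha$, that is, $u=\sqrt N\zeta$. The classical droplet is the unit disc in $\zeta$, and we keep $|\zeta_\alpha|\le1-\epsilon$ for a fixed $\epsilon>0$. We must show that the $\xi_\alpha/N$ concentrate at the values $|\zeta_\alpha|^2$, however close together the holes are. The Cherednik operators
$$
U_\alpha=b_\alpha^\dagger b_\alpha+\theta\sum_{\beta>\alpha}M_{\alpha\beta}-\theta(m-1)\tag{20}
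$$
commute, and a symmetric polynomial $f(U)$ has eigenvalue $f(\xi)$ on $P_\mu^\theta$ [22]. We will control them by showing that the $b_\alpha$ are nearly diagonal on a space of bounded dimension.

Let $V_d$ be spanned by the vectors obtained from $|u)$ by applying any number of $b$'s and then at most $d$ of the $b^\dagger$'s. Symmetric polynomials in $b$ act on $|u)$ as scalars, so $\dim V_0\le m!$, and $\dim V_d$ is bounded independently of $u$. By (2), $V_d$ is invariant under permutations and under the $b_\alpha$. As a module over the $b_\alpha$, each $V_j/V_{j-1}$ is a quotient of a sum of copies of $V_0$. Hence every joint eigenvalue of the restrictions $B_\alpha=b_\alpha|_{V_d}$ is a permutation of $u$.

Choose an orthonormal basis of $V_d$ in which these commuting matrices are upper triangular, and write $B_\alpha=\Lambda_\alpha+R_\alpha$ with $\Lambda_\alpha$ the diagonal part. Since $B_\alpha^\dagger$ is $b_\alpha^\dagger$ followed by projection on $V_d$, (2) gives
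$$
\|B_\alpha^\dagger v\|^2\le\|B_\alpha v\|^2+\big(1+\theta(m-1)\big)\|v\|^2.\tag{21}
$$
Summing over the first $j$ basis vectors, we get
$$
\sum_{i\le j<i'}|(B_\alpha)_{ii'}|^2\le j\big(1+\theta(m-1)\big).
$$
So $R_\alpha$ is bounded independently of $u$. (This is a version of Henrici's estimate of the departure from normality [23].)

The operator $U_\alpha$ maps $V_j$ into $V_{j+1}$. On $V_{d-1}$ it agrees with the matrix obtained by replacing $b$ with $B$ in (20), which equals $|\Lambda_\alpha|^2+O(\sqrt N)$. Moreover $\sum_\alpha|\Lambda_\alpha|^{2n}$ is the scalar $\sum_\alpha|u_\alpha|^{2n}$. Taking $d=np$ and estimating the norm of $Q_n^p|u)$, we obtain for all $n$ and $p$
$$
\langle Q_n^{2p}\rangle_u=O(N^{-p}),\qquad Q_n=\sum_\alpha(U_\alpha/N)^n-\sum_\alpha|\zeta_\alpha|^{2n},\tag{22}
$$
uniformly in $\zeta$.

We may view the $Q_n$ as functions of the random partition $\mu$. If $Q_1,\dots,Q_m$ are all smaller in modulus than a suitable constant, continuity of the roots of a polynomial keeps every $\xi_\alpha/N$ below a fixed number less than $1$. Stirling's formula then gives $w_N=\prod_\alpha(1-\xi_\alpha/N)^{\theta-1}+O(1/N)$, and this product is a smooth function of the first $m$ power sums. Its first order Taylor expansion is
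$$
w_N=W+\sum_{n=1}^mc_nQ_n+\mathcal R,\qquad W=\prod_\alpha(1-|\zeta_\alpha|^2)^{\theta-1},\tag{23}
$$
with bounded coefficients $c_n(\zeta)$ and $|\mathcal R|\le C(N^{-1}+\sum_nQ_n^2)$. By (22), the remaining partitions have probability smaller than any power of $1/N$, and on them $0\le w_N\le CN^{m|\theta-1|}$. Defining $\mathcal R$ by (23) for all $\mu$, we therefore have $\langle\mathcal R^2\rangle_u=O(N^{-2})$. This proves our second result,
$$
\boxed{\ K_N(s)=C_{N,m}\;J(u,\bar u)\prod_{\alpha=1}^m(1-|\zeta_\alpha|^2)^{\frac1l-1}\,\big[1+O(N^{-1/2})\big],\ }\tag{24}
$$
uniformly for $|\zeta_\alpha|\le1-\epsilon$, coincident holes included. Up to one-body factors, $m$ holes at coupling $l$ have the norm of a coherent state of $m$ particles at coupling $1/l$. For two holes, for instance,
$$
J(u,\bar u)=e^{|u_1|^2+|u_2|^2}\,{}_1F_1\big(\theta;2\theta;-|u_1-u_2|^2\big),
$$
which describes the whole crossover from merged to separated holes.

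Suppose now that the $\zeta_\alpha$ take distinct values $\zeta_A$ with multiplicities $q_A$, and put $\kappa=\theta\sum_{A<B}q_Aq_B$. The estimates below are uniform on compact sets of such configurations. We need the Dunkl kernel at large complex arguments with repeated entries, and we adapt the differential equation method that de Jeu and Rösler used for regular arguments [24].

Let $x$ be near $\zeta$ with the same pattern of coincidences, and let $y$ be any point of $\mathbb C^m$ near $\bar\zeta$. For each distinct permutation $v$ of $x$ put $F_v=t^\kappa e^{-t\,x\cdot y}\mathcal E(tv,y)$. The identity $\sum x_\alpha T_\alpha=\sum x_\alpha\partial_\alpha+\theta\sum_{\alpha<\beta}(1-M_{\alpha\beta})$ gives
$$
\frac{dF_v}{dt}=(v-x)\cdot y\;F_v+\frac\theta t\sum_{\alpha<\beta,\ v_\alpha\ne v_\beta}F_{(\alpha\beta)v}.\tag{25}
$$
At $y=\bar x$ we have $\operatorname{Re}\,(v-x)\cdot y=-|v-x|^2/2$. For $v\ne x$ this real part therefore stays below some $-\delta<0$ in a neighborhood. Let $F_\perp$ collect the components with $v\neq x$. The sum in (25) has no diagonal term, so
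$$
\frac d{dt}|F|^2\le-2\delta|F_\perp|^2+\frac Ct|F||F_\perp|\le\frac{C^2}{8\delta t^2}|F|^2 .
$$
Thus $F$ is bounded for $t\ge1$. Inserting this in (25), first for $v\ne x$ and then for $v=x$, we find
$$
F_\perp=O(1/t),\qquad F_x=c(x,y)+O(1/t).\tag{26}
$$
These functions are holomorphic in $x_A$ and $y$, so (26) may be differentiated.

Sum the equations $T_\alpha\mathcal E=y_\alpha\mathcal E$ over the cluster $A$. The exchange terms inside the cluster cancel in pairs, and the limit $t\to\infty$ gives
$$
\frac{\partial c}{\partial x_A}=-\theta\sum_{B\neq A}\frac{q_Aq_B}{x_A-x_B}\,c .
$$
When $y$ has the same pattern of coincidences, the same equation holds in $y$ by symmetry. The space of configurations is connected, so $c(\zeta,\bar\zeta)=c_0\prod_{A<B}|\zeta_A-\zeta_B|^{-2\theta q_Aq_B}$ with a constant $c_0$.

To find $c_0$ we use two known facts for real arguments [15]. One is the bound $0<J(x,y)\le\max_we^{wx\cdot y}$, and the other is
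$$
\int_{\mathbb R^m}J(x,y)\,e^{-(|x|^2+|y|^2)/2}|\Delta(y)|^{2\theta}dy=I_m\equiv(2\pi)^{m/2}\prod_{j=1}^m\frac{\Gamma(1+j\theta)}{\Gamma(1+\theta)}.\tag{27}
$$
Take $x=\sqrt t\,\zeta$ with $\zeta$ real and let $t\to\infty$. By the bound, only the balls of radius $t^{1/4}$ around the $m!/\prod q_A!$ permutations of $x$ contribute. They contribute equally, and (26) applies inside them. The Vandermonde factors between clusters cancel $t^{-\kappa}$ and the powers of $|\zeta_A-\zeta_B|$, leaving one Gaussian integral $I_{q_A}$ per cluster. Hence $c_0\prod_AI_{q_A}=I_m$, and (26) at $t=N$ yields
$$
J(u,\bar u)=\frac{\prod_{j=1}^m\Gamma(j\theta)}{\prod_A\prod_{j=1}^{q_A}\Gamma(j\theta)}\;\frac{N^{-\kappa}\,e^{N\sum_Aq_A|\zeta_A|^2}}{\prod_{A<B}|\zeta_A-\zeta_B|^{2\theta q_Aq_B}}\;\big[1+O(1/N)\big].\tag{28}
$$

The error in (24) also improves for separated clusters. The state $|u)$ is a sum of eigenstates $\mathcal E(\cdot,\sqrt Nv)$ of the $b_\alpha$, whose normalized mutual overlaps are $O(1/N)$ by (26). Normal ordering turns $\sum U_\alpha^n$ into $\sum b_\alpha^{\dagger n}b_\alpha^n$ plus terms with at most $2n-2$ ladder operators. It follows that $\langle Q_n\rangle_u=O(1/N)$, together with its first derivatives in $\zeta_A$. By (23), $\langle w_N\rangle_u=W+O(1/N)$.

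By Stirling's formula, $C_{N,m}N^{-\kappa}$ times the gamma functions in (28) equals $\prod_AC_{N,q_A}\,[1+O(1/N)]$. We arrive at our third result,
$$
\boxed{\ K_N=\prod_AC_{N,q_A}\,e^{Nq_A|\zeta_A|^2}(1-|\zeta_A|^2)^{q_A(\frac1l-1)}\prod_{A<B}|\zeta_A-\zeta_B|^{-2q_Aq_B/l}\;\big[1+O(1/N)\big].\ }\tag{29}
$$
At $l=1$ this agrees with the Ginibre asymptotics [11]. For a single cluster at $l=1/2$ and $2$ it reproduces the powers of $1-|\zeta|^2$ found in [8,10]. For several clusters at these two couplings it gives the joint moments of characteristic polynomials of complex symmetric and self-dual matrices throughout the bulk, including the constant.

Finally we compute the adiabatic phase, as Arovas, Schrieffer and Wilczek did for Laughlin's holes [25]. This requires differentiating (29), which we now justify. Let $\partial_A=\partial/\partial\zeta_A$. The state $|u)$ is holomorphic in $\zeta_A$. The part of $\partial_A|u)$ orthogonal to $|u)$ has relative squared norm $\partial_A\bar\partial_A\log J$, which is $O(N)$ by (26). For an observable $\mathcal O$ independent of $\zeta$, the Schwarz inequality then gives
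$$
|\partial_A\langle\mathcal O\rangle_u|\le C\sqrt N\,\langle\mathcal O^2\rangle_u^{1/2}.
$$
Apply this to $\mathcal R$, with the explicit $\zeta$ dependence in (23) frozen at the point of evaluation. Together with the bound on the derivatives of $\langle Q_n\rangle_u$, it gives
$$
\partial_A\langle w_N\rangle_u=\sum_nc_n\,\partial_A\sum_\alpha|\zeta_\alpha|^{2n}+O(N^{-1/2})=\partial_AW+O(N^{-1/2}).
$$

Since $|s\rangle$ is holomorphic, its Berry phase is $\Theta=-\operatorname{Im}\int\sum_A\partial_A\log K_N\,d\zeta_A$. For any fixed smooth braid of the clusters inside the droplet we thus obtain
$$
\Theta=-\sum_Aq_A\int\Big(N+\frac{1-1/l}{1-|\zeta_A|^2}\Big)\operatorname{Im}(\bar\zeta_A\,d\zeta_A)+\frac1l\sum_{A<B}q_Aq_B\int d\arg(\zeta_A-\zeta_B)+O(N^{-1/2}).\tag{30}
$$
The term of order $N$ is $q_A/l$ times the phase $-\int\operatorname{Im}(\bar s_A\,ds_A)$ of a one-particle coherent state, so each hole carries a charge of magnitude $1/l$. The next term is a one-body correction that vanishes for free fermions. The last sum is topological, and it assigns the phase $\pi/l$ to the exchange of two elementary holes, for every real $l>0$.

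We close with what remains open. The asymptotic results assume a fixed number of holes, integer $q_A$, and positions away from the edge of the droplet. The average in (14) makes sense for noninteger charges, and we expect (29) to extend to them, but we have not proved this. The matrix (5) may also give access to the local correlations of the plasma, and hence to those of complex symmetric and self-dual matrices, as tridiagonal models did in the hermitian case.
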